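\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Corollary}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}

\title{Writing the representations of finite classical groups\\ over the cyclotomic integers}
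\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Brauer, the complex representations of a finite group $G$ of exponent $e$ can be written over $\Q(\zeta_e)$. It is an old open problem whether they can be written over $\Z[\zeta_e]$, or at least over $\Z[\zeta_{|G|}]$. We prove the second statement, in every rank and every characteristic, for the finite reductive groups of classical type with connected centre, apart from those with a component $\Sp_{2n}(2)$. In fact $\Z[\zeta_{2e}]$ is enough. We prove the first statement for $\GL_n(q)$ and $\GU_n(q)$ when $q$ is odd or $n\geq5$, and for all the above groups in characteristic $2$ when $8$ divides $e$. The proof compares the branches of a representation in the Bruhat-Tits buildings at Galois conjugate primes. It needs no knowledge of the class group of $\Q(\zeta_e)$.
\end{abstract}

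\section{Introduction}\label{s1}

A representation of a finite group can always be written with algebraic integers as matrix entries. It is much harder to tell which ring of integers is large enough for this. The question goes back to Burnside and Schur.

Throughout, $k$ is a number field, $\OO_k$ is its ring of integers, and $\zeta_N$ is a primitive $N$-th root of unity. For a representation $\rho:G\to\GL_d(k)$ we write $\mathrm{IF}^G_\rho(k)$ for its set of integral forms, i.e., the $\GL_d(\OO_k)$-conjugacy classes of representations over $\OO_k$ that are $\GL_d(k)$-conjugate to $\rho$. This set is non-empty precisely when $G$ stabilizes a \emph{free} lattice in $k^d$. We then say that $\rho$ can be written over $\OO_k$.

The set can be empty. This happens for the quaternion group over $\Q(\sqrt{-35})$, see \cite{CRW}, and Serre \cite{Se} determined the imaginary quadratic fields where it does. Arenas-Carmona and Bravo \cite{AB} count the integral forms of quaternionic groups, assuming that one exists, by means of branches in Bruhat-Tits trees. They ask for an extension of these tools to buildings of higher rank. Some metacyclic groups are treated in that way in \cite{AAS}.

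The main existence problem in the subject concerns cyclotomic fields. If $G$ has exponent $e$, Brauer's theorem says that $\Q(\zeta_e)$ is a splitting field for $G$.
\begin{quote}
\emph{Can every complex representation of $G$ be written over $\Z[\zeta_e]$? Can it at least be written over $\Z[\zeta_{|G|}]$?}
\end{quote}
Cliff, Ritter and Weiss \cite{CRW} gave an affirmative answer for solvable groups. Knapp and Schmid \cite{KS}, who discuss both questions, reduced the first to quasisimple groups. Riese \cite{Ri} settled the groups $\mathrm{SL}_2(q)$. We know of no earlier answer to either question for a series of groups of Lie type of unbounded rank. For such groups most representations have no explicit model, and the class groups involved are far too large to compute.

In this work we treat the classical groups with connected centre. The results are stated in \S\ref{s2}. As in \cite{CRW,KS}, the obstruction is a Steinitz class. We remove it by finding an invariant lattice whose determinant is a Galois stable ideal, since in a cyclotomic field such an ideal is principal. The determinant is measured with a bilinear form, and \S\ref{s3} reduces the problem to three statements:
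\begin{itemize}
\item the branches at Galois conjugate primes have the same shape (\S\ref{s4});
\item the scale of the form can be fixed at all primes at once, by using a subspace of odd dimension (\S\ref{s5});
\item the determinant of the form generates a Galois stable ideal, up to squares (\S\ref{s6}).
\end{itemize}
These are put together in \S\ref{s7}.

Several ideas are borrowed. Lemma \ref{ramified} rests on the fact, used throughout \cite{AB}, that the midpoint of an edge becomes a vertex after a ramified extension. Farrell and Kessar \cite{FK} combined the Bonnaf\'e-Rouquier equivalence with a twist by a linear character in order to compare Galois conjugate blocks, and Prop.~\ref{similar} follows their method. Prop.~\ref{testexists} is modelled on the Brauer-Witt theorem. Hoyer and Nebe \cite{HN,Ho} compute orthogonal determinants by restriction to a Borel subgroup and Hecke algebras, and \S\ref{s6} starts in the same way.

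\subparagraph{Convention on lattices.}
For a prime $\wp$ of $k$ we write $k_\wp$, $\OO_\wp$ and $v_\wp$ for the completion, its ring of integers and the normalized valuation. Let $V$ be an absolutely simple $kG$-module. A \emph{$G$-lattice at $\wp$} is a full $G$-stable $\OO_\wp$-lattice in $k_\wp\otimes V$. There are finitely many up to homothety, and their classes are the vertices of the \emph{branch} of $V$ in the building at $\wp$. A global $G$-lattice can be replaced by arbitrary $G$-lattices at finitely many primes.

For lattices $\Lambda\subseteq\Lambda'$ at $\wp$, we write $|\Lambda':\Lambda|$ for the length of $\Lambda'/\Lambda$. If both are $G$-lattices and $\zeta_e\in k$, then $[\Lambda':\Lambda]$ denotes the sum of the Brauer characters of the composition factors, taken with values in $k$. Its value at $1$ is $|\Lambda':\Lambda|$. Both symbols extend additively to arbitrary pairs. If $V$ has character $\chi$ and $\wp$ divides $\ell$, then $[\Lambda:\wp\Lambda]$ is the restriction $\chi^\circ$ of $\chi$ to the $\ell$-regular elements. The $\ell$-part of an integer $n$ is $n_\ell$.

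\section{Main results}\label{s2}

Let $\bG$ be a connected reductive group defined over a finite field $\mathbb{F}_q$ of characteristic $p$, with Frobenius map $F$. We say that $\bG$ has \emph{classical type} if its simple components have type $A$, $B$, $C$ or $D$, and no power of $F$ induces triality on a component. In this section we assume:
\begin{itemize}
\item[($\ast$)] $\bG$ has classical type and connected centre. If $q=2$, it has no component of type $B_n$ or $C_n$ with $n\geq2$.
\end{itemize}
We set $G=\bG^F$, and $e$ is the exponent of $G$. The hypothesis holds for $\GL_n(q)$, $\GU_n(q)$, $\mathrm{PGL}_n(q)$ and $\mathrm{PGU}_n(q)$ for every $q$. For odd $q$ it holds for $\mathrm{SO}_{2n+1}(q)$ and for the conformal groups $\mathrm{CSp}_{2n}(q)$ and $\mathrm{CSO}^\pm_{2n}(q)$. For even $q$ it holds for $\Omega^\pm_{2n}(q)$, and for $\Sp_{2n}(q)$ if $q>2$.

\begin{Theorem}\label{main1}
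Assume $(\ast)$. Then every complex representation of $G$ can be written over $\Z[\zeta_{2e}]$. In other words, $\mathrm{IF}^G_\rho\big(\Q(\zeta_{2e})\big)\neq\varnothing$ for every $\rho$.
\end{Theorem}

This answers the second question of \S\ref{s1} for these groups.

\begin{Corollary}\label{cor1}
Assume $(\ast)$. Then every complex representation of $G$ can be written over $\Z[\zeta_{|G|}]$.
\end{Corollary}

The factor $2$ in Th.~\ref{main1} can often be dropped.

\begin{Theorem}\label{main2}
Assume $(\ast)$, and let $\rho$ be an irreducible complex representation of $G$ with character $\chi$. Then $\rho$ can be written over $\Z[\zeta_e]$ in each of the following cases:
\begin{itemize}
\item[(1)] $q$ is even and $8$ divides $e$;
\item[(2)] $q$ is odd and the integer $\chi(u)$ is odd for some unipotent element $u$.
\end{itemize}
\end{Theorem}

Condition (2) holds, for instance, for every irreducible Deligne-Lusztig character, whose value at a regular unipotent element is $\pm1$. In type $A$ it holds for all irreducible characters. This gives a complete answer to the first question for the following groups.

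\begin{Corollary}\label{cor2}
Every complex representation of $G$ can be written over $\Z[\zeta_e]$ when $G$ is one of the following:
\begin{itemize}
\item[(a)] $\GL_n(q)$, $\GU_n(q)$, $\mathrm{PGL}_n(q)$ or $\mathrm{PGU}_n(q)$, with $q$ odd or $n\geq5$;
\item[(b)] the simple group $\Sp_{2n}(2^f)$, with $n\geq3$ and $f\geq2$;
\item[(c)] the simple group $\Omega^\pm_{2n}(2^f)$, with $n\geq4$ and $f\geq1$.
\end{itemize}
\end{Corollary}

All four statements are proved in \S\ref{s7}. We do not solve the problem for all finite groups. Among groups of Lie type, we leave open the exceptional types, the groups with disconnected centre, such as $\Sp_{2n}(q)$ for odd $q$, and the groups $\Sp_{2n}(2)$. We also leave open whether the factor $2$ in Th.~\ref{main1} can always be removed. See Remark \ref{rest} for what the proof does give in two of these cases.

\section{Integral representations, duality and branches}\label{s3}

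In this section $G$ is any finite group, $N$ is a multiple of its exponent, and $k=\Q(\zeta_N)$. We fix a simple $kG$-module $V$ with character $\chi$ and dimension $d$. We assume that $G$ has an anti-automorphism $\tau$, with $\tau^2=1$, that maps every conjugacy class to itself.

Since $\chi\circ\tau=\chi$, there is a non-degenerate bilinear form $\beta$ on $V$ satisfying
\begin{equation}\label{contra}
\beta(gv,v')=\beta\big(v,\tau(g)v'\big),\qquad g\in G.
\end{equation}
It is unique up to a scalar, and hence symmetric or alternating. Its determinant $\det\beta$ is defined modulo squares. The dual $\Lambda^\#$ of a $G$-lattice at $\wp$ is again a $G$-lattice. As $\tau$ preserves conjugacy classes, we have
\begin{equation}\label{dualindex}
[\Lambda^\#:\Lambda'^\#]=[\Lambda':\Lambda].
\end{equation}
The \emph{volume} of $\Lambda$ is $\vol\Lambda=|\Lambda^\#:\Lambda|$. It is the valuation of the Gram determinant of a basis of $\Lambda$.

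\begin{Def}
The form $\beta$ is \emph{balanced} at a rational prime $\ell$ if one can choose a $G$-lattice at each prime $\wp$ over $\ell$ in such a way that all of them have the same volume.
\end{Def}

Let $\II\subseteq k^*$ be the group of elements that generate a $\mathrm{Gal}(k/\Q)$-stable fractional ideal. It contains $\Q^*$ and the units.

\begin{Prop}\label{criterion}
If $\beta$ is balanced at every prime and $\det\beta\in\II k^{*2}$, then $V$ contains a free $G$-stable $\OO_k$-lattice.
\end{Prop}

\begin{proof}
A global $G$-lattice has volume $0$ at almost all primes. Changing it over finitely many rational primes, we get a $G$-lattice $\Lambda$ for which the ideal $\mathfrak{v}=\prod_\wp\wp^{\vol\Lambda_\wp}$ is Galois stable. Write $\Lambda=\bigoplus_i\mathfrak{a}_iv_i$ and $\mathfrak{a}=\prod_i\mathfrak{a}_i$. Then
\begin{equation}\label{volume}
\mathfrak{v}=\mathfrak{a}^2\det\big(\beta(v_i,v_j)\big).
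\end{equation}
The determinant equals $\delta b^2$ with $\delta\in\II$. So $(b\mathfrak{a})^2$ is Galois stable, and therefore so is $b\mathfrak{a}$. A Galois stable ideal is a product of powers of the ideals $\prod_{\wp|\ell}\wp$. Each of these is generated by $1-\zeta_{N_\ell}$ if $\ell$ divides $N$, and by $\ell$ otherwise. Hence $\mathfrak{a}$ is principal, and $\Lambda$ is free by Steinitz's theorem.
\end{proof}

We give two ways of showing that a form is balanced. The first uses ramification.

\begin{Lemma}\label{ramified}
Suppose that $V$ and a form $\beta_1$ satisfying \eqref{contra} are defined over a subfield $k_1\subseteq k$, and that every prime $\wp$ over $\ell$ has even ramification index in $k/k_1$. If $\nu\in k^*$ and the parity of $v_\wp(\nu)$ is the same for all these primes, then $\nu\beta_1$ is balanced at $\ell$.
\end{Lemma}

\begin{proof}
Fix $\wp$. Let $\wp_1$ be the prime of $k_1$ below it, with uniformizer $\varpi_1$. Take duals with respect to $\beta_1$, and let $\Lambda$ be maximal among the $G$-lattices at $\wp_1$ with $\Lambda\subseteq\Lambda^\#$. Let $j$ be minimal with $\varpi_1^j\Lambda^\#\subseteq\Lambda$. If $j\geq2$, the lattice $\Lambda+\varpi_1^{j-1}\Lambda^\#$ contradicts maximality. So $\varpi_1\Lambda^\#\subseteq\Lambda\subseteq\Lambda^\#$.

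Now extend scalars to $\OO_\wp$, and choose $\varpi$ with half the valuation of $\varpi_1$. The dual of $\Lambda'=\Lambda+\varpi\Lambda^\#$ is $\Lambda^\#\cap\varpi^{-1}\Lambda$. A basis adapted to $\Lambda\subseteq\Lambda^\#$ shows that this equals $\Lambda'$. Hence the volume of $\wp^i\Lambda'$ with respect to $\nu\beta_1$ is $d\big(v_\wp(\nu)+2i\big)$. We can choose $i$ so that this number does not depend on $\wp$.
\end{proof}

The second compares the branches at different primes.

\begin{Def}
The branches of $V$ at two primes $\wp$ and $\wp'$ over $\ell$ are \emph{similar} if there is a bijection from the $G$-lattices at $\wp$ to the $G$-lattices at $\wp'$ that preserves the characters $[\Lambda':\Lambda]$ and turns multiplication by $\wp$ into multiplication by $\wp'$.
\end{Def}

Such a bijection is not required to respect duality. The next result shows that a parity condition makes up for this.

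\begin{Prop}\label{balance}
Suppose that the branches of $V$ at all primes over $\ell$ are similar. Let $\mu$ be a linear functional on the class functions defined on $\ell$-regular elements. Assume that $m=\mu(\chi^\circ)$ is an odd integer, and that $\mu([\Lambda^\#:\Lambda])$ is an even integer for every $G$-lattice $\Lambda$ at every prime over $\ell$. Then $\beta$ is balanced at $\ell$.
\end{Prop}

\begin{proof}
Fix a $G$-lattice $\Lambda$ at $\wp$. Let $\wp'$ be another prime over $\ell$, and transport the duality at $\wp'$ to an involution $\dagger$ of the set of $G$-lattices at $\wp$. It suffices to find $\Lambda'$ with $[\Lambda'^\dagger:\Lambda']=[\Lambda^\#:\Lambda]$.

Both $\#$ and $\dagger$ satisfy \eqref{dualindex}. So the bijection $A:\Lambda_1\mapsto(\Lambda_1^\#)^\dagger$ preserves relative characters, and it commutes with homotheties. It follows that $[A\Lambda_1:\Lambda_1]$ does not depend on $\Lambda_1$. Since the branch is finite, we have $A^j\Lambda=\wp^{-i}\Lambda$ for some $j\geq1$ and some $i$. Therefore $[A\Lambda_1:\Lambda_1]=\lambda\chi^\circ$ with $\lambda=i/j$. As $\Lambda^\dagger=A\Lambda^\#$, we get
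$$[\Lambda^\dagger:\Lambda]=[\Lambda^\#:\Lambda]+\lambda\chi^\circ .$$
Applying $\mu$, we see that $\lambda m$ is an even integer. Put $\Lambda'=\wp^{\lambda m/2}A^{(m+1)/2}\Lambda$. Then $[\Lambda':\Lambda]=\frac\lambda2\chi^\circ$, and so
$$[\Lambda'^\dagger:\Lambda']=[\Lambda^\dagger:\Lambda]-2[\Lambda':\Lambda]=[\Lambda^\#:\Lambda].\qedhere$$
\end{proof}

The functional $\mu$ will come from the following data.

\begin{Def}
A \emph{test} for $V$ is a triple $(E,g,X)$ with these properties.
\begin{itemize}
\item $E$ is a subgroup and $g$ is an element of $G$, and the automorphism $\alpha(y)=g\tau(y)^{-1}g^{-1}$ of $G$ preserves $E$.
\item $X$ is a $kE$-module with a non-degenerate bilinear form $\beta_X$, not necessarily symmetric, such that $\beta_X(yx,\alpha(y)x')=\beta_X(x,x')$ for $y\in E$.
\item The space $M=(X\otimes V)^E$ has odd dimension $m$.
\end{itemize}
\end{Def}

The form $\beta_g(v,v')=\beta(v,g^{-1}v')$ satisfies $\beta_g(yv,\alpha(y)v')=\beta_g(v,v')$ for all $y\in G$. So the projector $|E|^{-1}\sum_{y\in E}y$ is self-adjoint for $\beta_X\otimes\beta_g$, and this form restricts to a non-degenerate form $\beta_M$ on $M$. If $\omega$ is the character of $X$ and $\ell$ does not divide $|E|$, we set $\mu(\varphi)=\langle\omega\varphi,1\rangle_E$. Note that $\mu(\chi^\circ)=m$.

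\begin{Lemma}\label{testformula}
Assume that $\wp$ does not divide $|E|$. Let $\Gamma$ be an $E$-lattice in $X$ at $\wp$, with right dual $\Gamma^\#$. Then every $G$-lattice $\Lambda$ at $\wp$ satisfies
$$\mu([\Lambda^\#:\Lambda])\equiv v_\wp(\det\beta_M)+\big|(\Gamma^\#\otimes\Lambda^\#)^E:(\Gamma\otimes\Lambda^\#)^E\big|\pmod 2 .$$
\end{Lemma}

\begin{proof}
The right dual of $\Lambda$ for $\beta_g$ is $g\Lambda^\#=\Lambda^\#$. The projector above has coefficients in $\OO_\wp$, so the right dual of $(\Gamma\otimes\Lambda)^E$ in $M$ is $(\Gamma^\#\otimes\Lambda^\#)^E$. The index between these two lattices is congruent to $v_\wp(\det\beta_M)$ modulo $2$. Finally, the functor $(\Gamma\otimes-)^E$ is exact, so $|(\Gamma\otimes\Lambda^\#)^E:(\Gamma\otimes\Lambda)^E|=\mu([\Lambda^\#:\Lambda])$.
\end{proof}

\section{Branches of classical groups at conjugate primes}\label{s4}

From now on $\bG$ has classical type and connected centre, and it is not a torus. Its $F$-stable Levi subgroups also have classical type and connected centre. Bold letters denote algebraic groups, and the corresponding plain letters denote their groups of rational points. We keep $k=\Q(\zeta_N)$, where $N$ is a multiple of $e$. Note that $2p$ divides $e$ when $q$ is odd, and that $e$ is always even.

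We refer to \cite{DM91,GM} for Deligne-Lusztig theory. Let $\bG^*$ be the dual group, and let $\EE(G,s)$ be the Lusztig series of a semisimple element $s\in G^*$. A central element $z\in G^*$ defines a linear character $\hat z$ of $G$. We use the following known facts.
\begin{itemize}
\item[(J)] The centralizer $C_{\bG^*}(s)$ is connected of classical type. The series $\EE(G,s)$ is in bijection with the set of unipotent characters of $C_{G^*}(s)$ \cite[Th.~4.23]{Lu}. Up to sign, this bijection commutes with Lusztig induction from $F$-stable Levi subgroups \cite[Th.~4.7.2]{GM}.
\item[(U)] An irreducible character of $G$ is determined by its scalar products with the Deligne-Lusztig characters $R_{\mathbf T}^{\bG}(\theta)$. See \cite[\S6]{DM90} for unipotent characters. The general case follows because the bijection in (J) preserves these scalar products up to sign.
\item[(L)] For semisimple $t\in G^*$, let $\bL^*$ be the smallest Levi subgroup containing $C_{\bG^*}(t)$. Then $\bL^*$ is $F$-stable and $t^2$ is central in it. In particular $\bL^*=C_{\bG^*}(t)$ if $t$ has odd order.
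\end{itemize}
The last assertion holds because, in the quotient of a classical root lattice by the span of a set of roots, the torsion is killed by $2$.

Fix an $F$-stable pinning $(\mathbf B=\mathbf{TU},x_\alpha)$ of $\bG$, and let $w_0$ be the longest element of the Weyl group. Let $\tau$ be the Gelfand-Graev anti-automorphism of $\bG$. It is defined by $\tau(t)=w_0tw_0^{-1}$ on $\mathbf T$, and by $\tau(x_\alpha(a))=x_{-w_0\alpha}(a)$ for simple roots $\alpha$. It is an involution that commutes with $F$ and preserves $\mathbf T$ and $\mathbf U$.

\begin{Lemma}\label{rational}
The map $\tau$ sends every conjugacy class of $G$ to itself. All characters of $G$ take values in $\Q(\zeta_{e/e_p})$.
\end{Lemma}

\begin{proof}
The automorphism $y\mapsto\tau(y)^{-1}$ acts on the character group of $\mathbf T$ as $-w_0$. Hence it sends each pair $(\mathbf T',\theta)$ to a $G$-conjugate of $(\mathbf T',\theta^{-1})$. It follows that every Deligne-Lusztig character is fixed by $\tau$. These characters are also fixed by the Galois automorphisms that fix the roots of unity of order prime to $p$. By (U), the same is true for every irreducible character.
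\end{proof}

Thus \S\ref{s3} applies to every simple $kG$-module $V$.

\begin{Prop}\label{similar}
For every prime $\ell\neq p$, the branches of $V$ at the primes over $\ell$ are similar.
\end{Prop}

\begin{proof}
Let $\wp$ and $\wp'$ lie over $\ell$. Choose $\sigma\in\mathrm{Gal}(k/\Q)$ with $\sigma\wp'=\wp$. After multiplying $\sigma$ by an element of the inertia group, we have $\sigma\zeta_N=\zeta_N^j$ with $j\equiv1\pmod{N_\ell}$. The integer $j$ is odd.

For a semisimple element $t\in G^*$ of order prime to $\ell$, let $\EE_\ell(G,t)$ be the union of the series $\EE(G,ty)$, where $y$ runs over the $\ell$-elements centralizing $t$. It is a union of $\ell$-blocks. Let $b^G_t\in\OO_\wp G$ be the corresponding idempotent. Choose $t$ with $\chi\in\EE_\ell(G,t)$. Let $\bL^*$ be as in (L), and let $\bL\subseteq\bG$ be dual to it. By Bonnaf\'e and Rouquier \cite[Th.~B$'$]{BR}, there is a Morita equivalence between $\OO_\wp Lb_t^L$ and $\OO_\wp Gb_t^G$ that induces $\pm R_\bL^\bG$ on characters. The same holds for $t^j$, which has the same centralizer.

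By (L), the element $z=t^{j-1}$ is central in $\bL^*$. Twisting by $\hat z$ gives an isomorphism between $\OO_\wp Lb^L_t$ and $\OO_\wp Lb^L_{t^j}$. We claim that $\hat z\xi=\sigma\xi$ for every $\xi\in\EE_\ell(L,t)$. Indeed, if $(\mathbf T',\theta)$ corresponds to a conjugate of some $ty$, then $\theta^j=\hat z\theta$, and
$$\big\langle\sigma\xi,R_{\mathbf T'}^\bL(\theta^j)\big\rangle=\big\langle\xi,R_{\mathbf T'}^\bL(\theta)\big\rangle=\big\langle\hat z\xi,R_{\mathbf T'}^\bL(\theta^j)\big\rangle .$$
Both $\sigma\xi$ and $\hat z\xi$ are orthogonal to all remaining Deligne-Lusztig characters. So the claim follows from (U).

Lusztig induction commutes with $\sigma$. Composing the three equivalences, we obtain a Morita equivalence from $\OO_\wp Gb^G_t$ to $\OO_\wp Gb^G_{t^j}$ that sends each irreducible character $\xi$ to $\sigma\xi$. Brauer characters are integral combinations of restrictions of ordinary characters, so it also sends each Brauer character $\varphi$ to $\sigma\varphi$. It therefore maps the $G$-lattices at $\wp$ in $V$ bijectively to those in the conjugate module $\sigma V$, commutes with scalars, and applies $\sigma$ to relative characters. Transport of structure by $\sigma^{-1}$ takes the latter lattices to the $G$-lattices at $\wp'$ in $V$, and applies $\sigma^{-1}$ to relative characters. The composite is the required bijection.
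\end{proof}

\section{Subspaces of odd dimension}\label{s5}

The purpose of this section is to construct a test whose subgroup has order divisible only by the primes in $\pi=\{2,p\}$. We call a virtual character \emph{even} if all its multiplicities are even.

\begin{Lemma}\label{noteven}
Let $\mathbf H$ be a connected reductive group of classical type, let $\bL$ be an $F$-stable Levi subgroup, and let $\psi$ be a unipotent character of $L$. Then $R_\bL^{\mathbf H}(\psi)$ is not even.
\end{Lemma}

\begin{proof}
Unipotent characters and their Lusztig induction depend only on the root system with its $F$-action. They are compatible with direct products and with restriction of scalars. So we may assume that $H$ is a general linear, unitary, symplectic or special orthogonal group. Write $\GL_a(-Q)$ for $\GU_a(Q)$. For $\eta=\pm1$, the unipotent characters of $\GL_a(\eta Q)$ are indexed by the partitions $\lambda$ of $a$, and
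\begin{equation}\label{typeA}
\psi_\lambda=\pm\sum_{\nu\vdash a}z_\nu^{-1}\chi^\lambda(\nu)R_{\mathbf T_\nu}(1),\qquad |T_\nu|=\prod_i(Q^{\nu_i}-\eta^{\nu_i}).
\end{equation}
Here $\chi^\lambda$ is the character of the symmetric group and $z_\nu$ is the centralizer order. The same coefficients express the Schur function $s_\lambda$ in terms of the power sums $p_\nu$.

Suppose that $H=\GL_n(\eta q)$. Sending $R_{\mathbf T_\nu}(1)$ to $p_\nu$ identifies the unipotent virtual characters with the integral symmetric functions of degree $n$. The group $L$ is a product of groups $\GL_{a_i}((\eta q)^{d_i})$, and $R_\bL^{\mathbf H}(\psi)$ corresponds to $\pm\prod_is_{\lambda_i}(x_1^{d_i},x_2^{d_i},\dots)$. This is non-zero modulo $2$.

In the other cases $L=H_0\times\prod_i\GL_{a_i}(\eta_iq^{d_i})$, where $H_0$ belongs to the same series as $H$. In type $D$ the series includes both the split and the non-split forms. Write $\psi=\psi_0\otimes\bigotimes_i\psi_{\lambda_i}$.

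Fix a large integer $n$, odd in types $B$ and $C$ and even in type $D$. A pair $S=(S_0,S_1)$ of finite sets of non-negative integers, with $n$ entries in all, is a symbol. It labels a unipotent character $\psi_S$ of a group in the series. When $S_0=S_1$ and the rank is positive, it labels two characters, and $\psi_S$ denotes their sum. Consider Lusztig restriction to a Levi subgroup that is the product of a cyclic torus of order $q^r-\eta$ and a group in the series. Asai's theorem (see \cite[\S3]{LM} or \cite[\S4.6]{GM}) says that it sends $\psi_S$ to
$$c_\eta\sum_{S'}(-1)^{h}\psi_{S'}.$$
Here $S'$ runs over the symbols obtained by deleting an entry $i$ and inserting the new entry $i-r\geq0$. It is inserted in the same row if $\eta=1$, and in the other row if $\eta=-1$. For $\eta=1$, the exponent $h$ counts the entries of that row lying strictly between $i-r$ and $i$. For $\eta=-1$, it counts the entries smaller than $i$ in the row that is left, together with the entries smaller than $i-r$ in the row that is entered. The sign $c_\eta$ is $-1$ if $\eta=-1$ in type $D$, and it is $1$ otherwise.

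Let $A=\Z[x,y]/(y^2-1)$, and regard $\bigwedge^nA$ as the module of alternating tensors in
$$A^{\otimes n}=\Z[x_1,y_1,\dots,x_n,y_n]/(y_j^2-1).$$
For a unipotent virtual character $\xi$ of a group in the series, put
$$\Phi(\xi)=\sum_S(-1)^{\binom{|S_0|}2}\langle\xi,\psi_S\rangle\bigwedge_{i\in S_0}x^i\wedge\bigwedge_{i\in S_1}yx^i,$$
where each row is taken in increasing order. Moving an entry within a row of this wedge product produces the sign $(-1)^h$. Moving an entry from one row to the other, so that $|S_0|$ passes between $a$ and $a+1$, produces the sign $(-1)^{h+a}$. The factor $(-1)^a$ is absorbed by the signs in the definition of $\Phi$. By adjunction, Asai's theorem therefore says that the Lusztig induction above multiplies $\Phi(\xi)$ by
$$\sum_jx_j^r\quad\text{if }\eta=1,\qquad\qquad c_{-1}\sum_jy_jx_j^r\quad\text{if }\eta=-1.$$
By \eqref{typeA} and transitivity, we conclude that
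$$\Phi\big(R_\bL^{\mathbf H}\psi\big)=\pm\,\Phi(\psi_0)\prod_is_{\lambda_i}(z_{i1},\dots,z_{in}),$$
where $z_{ij}=x_j^{d_i}$ if $\eta_i=1$, and $z_{ij}=c_{-1}y_jx_j^{d_i}$ if $\eta_i=-1$. As $n$ is large, $\Phi(\psi_0)$ has a coefficient $\pm1$. Each Schur factor is a polynomial in the $x_j$ whose leading coefficient is a unit, so it is not a zero divisor in $A^{\otimes n}/2A^{\otimes n}$. Hence $\Phi(R_\bL^{\mathbf H}\psi)$ is non-zero modulo $2$.
\end{proof}

Let $1_\pi$ be the characteristic function of the set of $\pi$-elements.

\begin{Prop}\label{oddproduct}
For every irreducible character $\chi$ of $G$, there is an irreducible character $\xi$ with $\langle1_\pi\chi,\xi\rangle\notin2\Z_{(2)}$.
\end{Prop}

\begin{proof}
Let $\xi\in\EE(G,s)$ be any irreducible character. Write $s=s_2s'$, with $s_2$ its $2$-part and $s'$ its odd part. By (L), the group $\bL^*=C_{\bG^*}(s')$ is a Levi subgroup. Therefore $\xi=\pm R_\bL^\bG(\hat s'\xi_L)$ for some $\xi_L\in\EE(L,s_2)$. Put $\Theta\xi=\pm R_\bL^\bG(\xi_L)$, with the same sign, and extend $\Theta$ linearly to all class functions. This operator maps virtual characters to virtual characters.

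We claim that $\Theta$ kills every class function vanishing on the $\pi$-elements. Let $\ell\notin\pi$ be a prime. It is good for $\bG$. By Geck and Hiss \cite[Th.~5.1]{GH}, the characters in the series $\EE(G,t)$, with $t$ of order prime to $\ell$, restrict to a basis of the class functions on $\ell$-regular elements. Let $\Theta_\ell$ be the projection onto the span of these characters whose kernel consists of the functions vanishing on $\ell$-regular elements. For $y\in\langle s'\rangle$ with $\ell'$-part $y'$, we have
$$\Theta_\ell R_\bL^\bG(\hat y\xi_L)=R_\bL^\bG(\hat y'\xi_L).$$
Indeed, the right side is a combination of characters in $\EE(G,y's_2)$, and by the character formula it agrees with $R_\bL^\bG(\hat y\xi_L)$ on $\ell$-regular elements. Consequently $\Theta$ is the product of the $\Theta_\ell$, for the primes $\ell\notin\pi$ dividing $|G|$, taken in any order. So it kills the kernel of each $\Theta_\ell$. A function vanishing on the $\pi$-elements is a sum of elements of these kernels, and the claim follows.

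Thus $\Theta\chi=\Theta(1_\pi\chi)$. If the proposition failed, $\Theta\chi$ would be even. But if $\chi\in\EE(G,s)$, then by (J) the virtual character $\Theta\chi$ corresponds, up to sign, to the Lusztig induction of a unipotent character from the Levi subgroup $C_{\bG^*}(s)$ to $C_{\bG^*}(s_2)$. This contradicts Lemma \ref{noteven}.
\end{proof}

Next we fix the fields used in \S\ref{s7}. Let $e'$ be the largest divisor of $e$ prime to $2p$, and set
\begin{equation}\label{fields}
k_0=\begin{cases}\Q(\zeta_{e_2})&\text{if $q$ is odd,}\\ \Q(\zeta_4)&\text{if $q$ is even and $4\mid e$,}\\ \Q&\text{otherwise,}\end{cases}
\qquad\qquad k_1=k_0(\zeta_{e'}).
\end{equation}
When $q$ is odd, $4$ divides $e$. In fact $G$ maps onto the group of rational points of the adjoint quotient, and this group contains some $\mathrm{SL}_2(q^l)$ or $\mathrm{PGL}_2(q^l)$. The class number of $k_0$ is odd, by Weber's theorem \cite[Th.~10.4]{Wa}.

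A theorem of Goldschmidt and Isaacs \cite[Th.~10.12]{Is} says that a group of exponent dividing $n$ has trivial Schur indices over a field $k'$ whenever $k'(\zeta_n)/k'$ is cyclic and $\zeta_4\in k'$. By Brauer's theorem the same holds if $\zeta_n\in k'$. Together with Lemma \ref{rational}, this shows that
\begin{itemize}
\item[(R)] every character of $G$ is afforded over $k_1$, and its restriction to any $\pi$-subgroup is afforded over $k_0$.
\end{itemize}

\begin{Prop}\label{testexists}
Every simple $kG$-module $V$ has a test $(E,g,X)$ in which $E$ is a $\pi$-group, and $X$ and $\beta_X$ are defined over $k_0$.
\end{Prop}

\begin{proof}
Let $\iota(y)=\tau(y)^{-1}$ and $\widehat G=G\rtimes\langle\iota\rangle$. By Dress's theorem \cite{Dr}, the Burnside ring of $\widehat G$ localized at $2$ contains an element whose mark at a subgroup $H$ is $1$ if $O^2(H)$ is a $\pi$-group, and $0$ otherwise. Since $2\in\pi$, the condition says that $H$ is a $\pi$-group. The table of marks is triangular, so on $\widehat G$ we have
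$$1_\pi=\sum_Ha_H\operatorname{Ind}_H^{\widehat G}1,\qquad a_H\in\Z_{(2)},$$
where $H$ runs over $\pi$-subgroups.

Take $\xi$ as in Prop.~\ref{oddproduct}, and use this formula to compute $\langle1_\pi\chi,\xi\rangle_G$. By Lemma \ref{rational}, the automorphism $\iota$ takes each character of $G$ to its complex conjugate. So a subgroup $H\subseteq G$ contributes
$$a_H\big(\langle\chi,\xi\rangle_H+\langle\chi,\xi\rangle_{\iota(H)}\big)=2a_H\langle\chi,\xi\rangle_H.$$
Any other subgroup contributes $a_H\langle\chi,\xi\rangle_{H\cap G}$. Hence there is a $\pi$-subgroup $H$, containing some element $g\iota$, such that $\langle\chi,\xi\rangle_E$ is odd for $E=H\cap G$. Conjugation by $g\iota$ is the automorphism $\alpha$. It preserves $E$, and $\alpha^2$ is inner on $E$.

By (R), we can decompose the restrictions of $\chi$ and $\xi$ into simple $k_0E$-modules $Y$, with multiplicities $m_Y$ and $n_Y$. Then $\langle\chi,\xi\rangle_E=\sum_Ym_Yn_Y\dim_{k_0}\mathrm{End}_E(Y)$. Taking the dual of $Y$ and twisting by $\alpha$ is an involution that preserves the terms of this sum. As the sum is odd, there is a fixed $Y$ with $m_Y\dim_{k_0}\mathrm{End}_E(Y)$ odd. Let $X$ be the dual of $Y$. It carries a form $\beta_X$ as required, because $Y$ is fixed. The dimension of $(X\otimes V)^E$ is the odd number just found.
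\end{proof}

\section{The determinant of the form}\label{s6}

In this section we assume $(\ast)$, and we prove that $\det\beta\in\II k^{*2}$ when $d$ is even.

Let $W$ and $\Delta$ be the Weyl group and the set of simple roots of the $BN$-pair of $G$. For $J\subseteq\Delta$, let $P_J=L_JU_J$ be the standard parabolic subgroup, and let $w_J$ be the longest element of $W_J$. We have $\tau(P_J)=P_{J^*}$, where $J^*=-w_0J$.

Add the coordinates of an element of $U$ along all the simple roots of $\bG$, and apply a non-trivial additive character of $\mathbb F_q$. This defines a non-degenerate character $\phi$ of $U$ with $\phi\circ\tau=\phi$. Let $\phi_J$ be the character of $U$ that is trivial on $U_J$ and equals $\phi$ on $U\cap L_J$, and let $f_J\in kU$ be its idempotent. Since the centre is connected, $T$ acts transitively on the non-degenerate characters of $U\cap L_J$. Their stabilizer is central in $L_J$.

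\begin{Lemma}\label{borel}
Let $\mathcal J=\{\varnothing\}$ if $q$ is odd, and let $\mathcal J=\{J\subseteq\Delta: J=J^*\}$ if $q$ is even. Then
$$\det\beta\in\II k^{*2}\prod_{J\in\mathcal J}\det(\beta|f_JV),\qquad\qquad d\equiv\sum_{J\in\mathcal J}\dim f_JV\pmod 2 .$$
\end{Lemma}

\begin{proof}
Decompose $V$ into isotypic components $V_\varphi$, for $\varphi\in\mathrm{Irr}(U)$. The form pairs $V_\varphi$ with $V_{\varphi^*}$, where $\varphi^*=\varphi\circ\tau$. A pair with $\varphi\neq\varphi^*$ contributes $\pm1$ to $\det\beta$. If $t\in T$, and both $\varphi$ and ${}^t\varphi$ are fixed by $*$, then $\tau(t)t$ preserves $V_\varphi$. In that case the determinants of $\beta$ on $V_\varphi$ and on $tV_\varphi$ differ by the root of unity $\det(\tau(t)t|V_\varphi)$.

Now let $T'\subseteq T$ be a $\tau$-stable subgroup. The involution $*$ permutes the $T'$-orbits in $\mathrm{Irr}(U)$. The number of its fixed points in a stable orbit has the parity of the orbit. So, modulo $\II k^{*2}$, only the stable orbits of odd size contribute to $\det\beta$. Each contributes $\det(\beta|V_\varphi)$ for one fixed point $\varphi$. The components that we have discarded have even total dimension.

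Suppose that $q$ is odd, and let $T'$ be the Sylow $2$-subgroup of $T$. We claim that no positive root $\gamma$ of $\bG$ is trivial on $T'$. As the centre is connected, we may pass to the adjoint group. Some simple root occurs in $\gamma$ with coefficient $1$. Its $F$-orbit, of length $l$, defines a direct factor $\mathbb F_{q^l}^*$ of $T$. On this factor $\gamma$ is either $x\mapsto x$ or $x\mapsto x^{1+q^{l/2}}$. The second case occurs when $\gamma$ involves a second root of the orbit. Neither map kills the Sylow $2$-subgroup, which proves the claim. Thus $C_U(T')=1$. By the Glauberman correspondence \cite[Th.~13.1]{Is}, the trivial character is the only one fixed by $T'$. Its isotypic component is $f_\varnothing V$.

Suppose that $q$ is even. Let $\varphi=\varphi^*$ be non-linear, so that its degree is even. It is afforded by a module $Y$ over $k'=\Q(\zeta_{e_2})$, which carries a form $\beta_Y$ satisfying \eqref{contra}. The form on $V_\varphi$ is the tensor product of $\beta_Y$ and a form on the multiplicity space, so its determinant is a power of $\det\beta_Y$ modulo squares. At an odd prime of $k'$, the $U$-lattice in $Y$ is unique up to homothety. Hence $\det\beta_Y$ has even valuation there. The field $k'$ has odd class number, and its only dyadic prime is principal. It follows that $\det\beta_Y\in\II k^{*2}$.

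It remains to consider linear characters. By $(\ast)$ and \cite[Lemma 7]{How}, they are trivial on the non-simple root subgroups. So each is $T$-conjugate to a unique $\phi_J$. We conclude by taking $T'=T$, which has odd order.
\end{proof}

\begin{Prop}\label{determinant}
If $d$ is even, then $\det\beta\in\II k^{*2}$.
\end{Prop}

\begin{proof}
Let $\kappa=k(\sqrt{\zeta_N})$, and extend scalars to $\kappa$. An element of $k^*$ lying in $\Q^*\kappa^{*2}$ belongs to $\Q^*\langle\zeta_N\rangle k^{*2}\subseteq\II k^{*2}$. So it suffices to show that the product in Lemma \ref{borel} lies in $\Q^*\kappa^{*2}$. We do so by giving the relevant Hecke algebra a $\tau$-stable rational structure.

A character of $L_J$ is \emph{generic} if it occurs in the Gelfand-Graev representation, which is multiplicity free. By a \emph{pair} we mean $a=(J,\xi)$, with $\xi$ a generic irreducible character of $L_J$. Let $f_a$ be the product of $f_J$ and the central idempotent of $\xi$. Then $f_J$ is the orthogonal sum of these idempotents, and $\kappa Gf_a$ affords the Harish-Chandra induction of $\xi$. By Rodier's theorem \cite[Ch.~14]{DM91}, this module has exactly one generic constituent, and it occurs once. We have $\tau(f_a)=f_{a^*}$, where $a^*=(J^*,\xi\circ\tau)$.

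If all the spaces $f_aV$ vanish, there is nothing to prove. Otherwise, the Harish-Chandra series of $V$ contains a unique generic module $V_0$. Let $\mathcal A$ be the set of pairs with $f_aV_0\neq0$, i.e., of pairs with the same cuspidal support as $V$. Then $f_aV=0$ for $a\notin\mathcal A$, while $f_aV_0$ is a line $\kappa v_a$ for $a\in\mathcal A$. Let $\beta_0$ be the form \eqref{contra} on $V_0$, scaled so that $\beta_0(v_0,v_0)=1$ for a generator $v_0$ of $f_\Delta V_0$. It pairs $v_a$ non-trivially with $v_{a^*}$, so $\mathcal A$ is stable under $*$. Put $Z_{ab}=f_a\kappa Gf_b$, and let $Z=\bigoplus_{a,b\in\mathcal A}Z_{ab}$ be the corresponding matrix algebra. For $y\in Z_{ab}$, define $\varepsilon(y)$ by $yv_b=\varepsilon(y)v_a$.

\medskip\noindent\emph{Step 1. The $v_a$ can be chosen with $\beta_0(v_a,v_{a^*})\in\Q^*$.}
This is clear if $a\neq a^*$. Let $a=a^*=(J,\xi)$. The element $w=w_0w_J$ has square $1$ and preserves $J$. Choose a representative $n$ of $w$ that preserves the restriction of $\phi$ to $U\cap L_J$. Then $\tau(n)$ is another such representative, so $\tau(n)n$ is central in $L_J$. It acts on $f_a$ by a root of unity $\zeta$, which is a square in $\kappa$. For $y=f_\Delta nf_a$ we get
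$$\tau(y)y=\zeta z,\qquad\text{where}\quad z=f_an^{-1}f_\Delta nf_a .$$
The element $z$ kills every simple module other than $V_0$, so its coefficient at $1$ is $\varepsilon(z)\dim V_0/|G|$. On the other hand, $n^{-1}Un\cap P_J=U\cap L_J$. Hence this coefficient is $|U_J|^{-1}$ times the coefficient of $f_a$ at $1$, which is the positive rational number $\dim(\kappa Gf_a)/|G|$. Thus $\varepsilon(z)\in\Q^*$. Writing $yv_a=\lambda v_0$, we find
$$\lambda^2=\beta_0(yv_a,yv_a)=\zeta\,\varepsilon(z)\,\beta_0(v_a,v_a).$$
So $\beta_0(v_a,v_a)\in\Q^*\kappa^{*2}$, and we can rescale $v_a$.

With this choice, \eqref{contra} shows that $\varepsilon(\tau(y))$ is a non-zero rational multiple of $\varepsilon(y)$.

\medskip\noindent\emph{Step 2. Cuspidal pairs.}
Let $a,b\in\mathcal A$ be cuspidal. We recall the theory of Howlett and Lehrer \cite{HL}, see also \cite[Ch.~10]{Ca}. The space $Z_{ab}$ is a direct sum of lines, one for each $w\in W$ carrying $b$ to $a$. The line of $w$ is supported on the parabolic double coset of $w$, and its non-zero elements give isomorphisms between the induced modules. So it contains a unique element $B_w$ with $\varepsilon(B_w)=1$. Call $v$ \emph{elementary} if it has the form $w_{J\cup\{\gamma\}}w_J$, where $J$ belongs to the pair on which it acts. The following facts hold.
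\begin{itemize}
\item[(a)] $B_{w'}B_w=B_{w'w}$ if the lengths add.
\item[(b)] Every $w$ is a product of elementary elements with the lengths adding. If $v$ is elementary, then so is $v^{-1}$, and $l(vw)=l(w)\pm l(v)$.
\item[(c)] If an elementary $v$ carries $b$ to $a\neq b$, then $B_{v^{-1}}B_v=f_b$.
\item[(d)] $Z_{bb}$ is the Iwahori-Hecke algebra of a Weyl group with components of types $A$, $B$ and $D$, whose parameters are powers of $q$. Its standard basis consists of multiples of the $B_w$ \cite[Th.~8.6]{Lu}.
\end{itemize}
In (a) and (c) the usual scalars are equal to $1$, because $\varepsilon$ is multiplicative. Let $Z^\Q_{ab}$ be the rational span of the $B_w$. A linear character of the algebra in (d) is rational on the standard basis. Hence $Z^\Q_{bb}$ is the Iwahori-Hecke algebra over $\Q$, and it is split semisimple \cite[Ch.~10]{GP}.

These rational spans are closed under multiplication. By (a) and (b), it is enough to consider $B_vB_w$ with $v$ elementary and $w=v^{-1}w'$, the lengths adding. Then $B_vB_w=B_vB_{v^{-1}}B_{w'}$. If $v$ changes the pair, this is $B_{w'}$ by (c). Otherwise $v=v^{-1}$, and $B_v^2$ is a rational combination of $B_1$ and $B_v$ by (d). So the product is a rational combination of $B_{w'}$ and $B_w$. We also see that each $B_w$ has a rational inverse.

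\medskip\noindent\emph{Step 3. Arbitrary pairs.}
Let $a=(J,\xi)\in\mathcal A$. Say that a cuspidal pair $b\in\mathcal A$ lies \emph{below} $a$ if it represents the cuspidal support of $\xi$ in $L_J$. Such pairs exist. By Rodier's theorem in $L_J$, the spaces $f_a\kappa P_Jf_b$ and $f_b\kappa P_Jf_a$ are lines whose product is $\kappa f_a$. Let $u_{ab}$ and $u_{ba}$ be their generators with $\varepsilon=1$. Then $u_{ab}u_{ba}=f_a$.

The product $u_{ba}u_{ab}$ is the idempotent attached to the linear character $\varepsilon$ of the semisimple algebra $f_b\kappa P_Jf_b$. This algebra is spanned by some of the $B_w$, and $\varepsilon$ is rational on them. So $u_{ba}u_{ab}\in Z^\Q_{bb}$. If $b'$ also lies below $a$, then $u_{b'a}=B_wu_{ba}$ for some $w\in W_J$. It follows that the spaces
$$Z^\Q_{aa'}=u_{ab}\,Z^\Q_{bb'}\,u_{b'a'},\qquad\text{$b$ below $a$,\quad $b'$ below $a'$,}$$
do not depend on $b$ and $b'$, and that they form a $\Q$-structure $Z^\Q$ on the algebra $Z$. It is Morita equivalent to $Z^\Q_{bb}$ for any cuspidal $b$, and hence split semisimple. The map $\tau$ permutes the lines spanned by the elements $B_w$, $u_{ab}$ and $u_{ba}$. By Step 1, it preserves $Z^\Q$.

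\medskip\noindent\emph{Step 4. Conclusion.}
The external direct sum $\bigoplus_{a\in\mathcal A}f_aV$ is a simple $Z$-module, so it is defined over $\Q$. The pairings $\beta:f_aV\times f_{a^*}V\to\kappa$ define a form on it for which $y$ and $\tau(y)$ are adjoint. Such a form is unique up to a scalar, and the condition defining it is rational. So it equals $c$ times a rational form, for some $c\in\kappa^*$. The product in Lemma \ref{borel} is the determinant of this form on the sum of the $f_aV$ with $a=(J,\xi)$ and $J\in\mathcal J$. That subspace is rational and has even dimension, so the determinant lies in $\Q^*\kappa^{*2}$.
\end{proof}

\section{Global integral representations}\label{s7}

We can now prove the results of \S\ref{s2}. They are trivial for tori, and it is enough to consider irreducible representations. So we keep the notation of the preceding sections. By (R), we have $V=k\otimes V_1$ for a $k_1G$-module $V_1$, and there is a form $\beta_1$ on $V_1$ satisfying \eqref{contra}.

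\begin{proof}[Proof of Th.~\ref{main1} and of Th.~\ref{main2}(1)]
Take $N=e$ if $q$ is even and $8$ divides $e$, and $N=2e$ otherwise. By \eqref{fields}, every prime of $k$ dividing $2p$ has even ramification index in $k/k_1$.

If $d$ is even, choose a test as in Prop.~\ref{testexists}. If $d$ is odd, choose the trivial test, with $E=1$, $g=1$ and $X$ one-dimensional. In both cases $X$ and $\beta_X$ are defined over $k_0$. By (R), the restriction of $\chi$ to $E$ is afforded by a $k_0E$-module. Choose $E$-stable $\OO_{k_0}$-lattices $\Gamma$ in $X$ and $\Sigma$ in this module. Let $\mathfrak b$ be the fractional ideal of $k_0$ measuring the index of $(\Gamma\otimes\Sigma)^E$ in $(\Gamma^\#\otimes\Sigma)^E$.

Multiplying $\beta_X$ by $b\in k_0^*$ multiplies $\mathfrak b$ by $(b)^m$. Let $b$ generate $\mathfrak b^h$, where $h$ is the class number of $k_0$. Since $h$ and $m$ are odd, after this change $\mathfrak b$ is the square of an ideal. Next let $\nu\in k_1^*$ be the determinant of $\beta_M$ computed from $\beta_1$, and put $\beta=\nu\beta_1$. For this form, $\det\beta_M=\nu^{m+1}$ is a square.

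We check that $\beta$ is balanced at every prime $\ell$. If $\ell\in\pi$, this follows from Lemma \ref{ramified}, because $\beta$ is defined over $k_1$. Let $\ell\notin\pi$, and let $\Lambda$ be a $G$-lattice at a prime $\wp$ over $\ell$. Since $|E|$ is invertible in $\OO_\wp$, the $E$-lattices $\Lambda^\#$ and $\OO_\wp\otimes\Sigma$ are isomorphic, as they have the same character. So the last term in Lemma \ref{testformula} is $v_\wp(\mathfrak b)$, which is even. Hence $\mu([\Lambda^\#:\Lambda])$ is even. By Prop.~\ref{similar} and Prop.~\ref{balance}, the form is balanced at $\ell$.

If $d$ is even, then $\det\beta\in\II k^{*2}$ by Prop.~\ref{determinant}. If $d$ is odd, we may take $\beta_M=\beta$, so $\det\beta$ is a square. In both cases Prop.~\ref{criterion} gives a free $G$-stable lattice.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor1}]
If the Sylow $2$-subgroups of $G$ are not cyclic, then $2e$ divides $|G|$ and Th.~\ref{main1} applies. If they are cyclic, then $G$ is solvable and the result is contained in \cite{CRW}.
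\end{proof}

\begin{proof}[Proof of Th.~\ref{main2}(2)]
Take $N=e$. The primes over $p$ still have even ramification index in $k/k_1$, but those over $2$ are unramified. We therefore use a test of odd order, so that Prop.~\ref{balance} applies at $\ell=2$ as well.

If $d$ is odd, take the trivial test, with $\beta_X(x,x')=xx'$. Suppose that $d$ is even. Then $u\neq1$, and we put $E=\langle u\rangle$. By Lemma \ref{rational}, all characters of $G$ are rational on $E$, so $u$ is conjugate to every generator of $E$. There is also an element $g$ with $g\tau(u)g^{-1}=u$, so that $\alpha$ inverts $E$. Let $m_0$ be the multiplicity of the trivial character of $E$ in $\chi$, and let $m$ be the common multiplicity of the characters of order $p$. Then $\chi(u)=m_0-m$ and $d\equiv m_0\pmod2$. So $m$ is odd. A one-dimensional module $X$ on which $u$ acts with order $p$, with the form $xx'$, now gives a test. The space $M$ is an eigenspace of $u$, and it is defined over $k_2=k_1(\zeta_p)$.

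In both cases, let $\nu$ be the determinant of $\beta_M$ computed from $\beta_1$, and put $\beta=\nu\beta_1$. The lattice $\OO_k\subseteq X$ is self-dual. So Lemma \ref{testformula}, Prop.~\ref{similar} and Prop.~\ref{balance} show that $\beta$ is balanced at every $\ell\neq p$. As before, $\det\beta\in\II k^{*2}$. By Lemma \ref{ramified} and Prop.~\ref{criterion}, it remains to prove that the parity of $v_\wp(\nu)$ is the same for all $\wp$ over $p$. If $d$ is odd, then $\nu\in k_1$ and these valuations are even.

Let $d$ be even. The degree of $k/k_2$ is odd, so we can work in $k_2$, which contains $\nu$. Let $\sigma$ generate $\mathrm{Gal}(k_2/k_1)$, with $\sigma\zeta_p=\zeta_p^j$. It acts semilinearly on $k_2\otimes V_1$ and commutes with $G$. Choose $h$ in the normalizer of $E$ such that $S=h\sigma$ preserves $M$. Let $a$ be the determinant of $S$ in the basis used to compute $\nu$. Since $S^{p-1}=h^{p-1}$, the norm $\zeta=N_{k_2/k_1}(a)$ is a root of unity.

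The element $h'=\alpha(h)^{-1}h$ centralizes $u$, so it acts on $M$. Its determinant $\zeta'$ on $M$ is a root of unity. For the form $\beta_M$ obtained from $\beta_1$, we have $\beta_M(Sv,Sv')=\sigma\beta_M(v,h'v')$. Taking determinants gives
$$a^2\nu=\sigma(\nu\zeta').$$
Let $\wp$ be a prime of $k_2$ over $p$. It is totally ramified over $k_1$, with uniformizer $1-\zeta_p$. So $a$ is a unit at $\wp$, and modulo $\wp$ we have $a^{p-1}\equiv\zeta$ and $\sigma(\nu)/\nu\equiv j^{v_\wp(\nu)}$. As $j$ is a primitive root modulo $p$, raising the last congruence to the power $(p-1)/2$ gives
$$(-1)^{v_\wp(\nu)}\equiv\zeta\,\zeta'^{-(p-1)/2}\pmod\wp .$$
Reduction modulo $\wp$ is injective on the roots of unity of order prime to $p$. Hence $(-1)^{v_\wp(\nu)}$ is the $p'$-part of the root of unity on the right, which does not depend on $\wp$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor2}]
In all the listed cases with $q$ even, a regular unipotent element has a Jordan block of size at least $5$ on the natural module. So $8$ divides $e$, and Th.~\ref{main2}(1) applies.

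Now let $q$ be odd, so that we are in case (a), and let $\chi\in\EE(G,s)$. In type $A$ the centralizer of $s$ is a Levi subgroup $\bL^*$. So $\chi=\pm R_\bL^\bG(\hat s\psi)$ with $\psi$ unipotent. On unipotent elements $\chi$ agrees with $\pm R_\bL^\bG(\psi)$, a combination of unipotent characters that is not even, by Lemma \ref{noteven}. The values of the unipotent characters on the unipotent classes form a triangular matrix whose diagonal entries are powers of $q$ up to sign. This follows from the theory of Green functions, and from Ennola duality in the unitary case, see \cite{GM}. That matrix is invertible modulo $2$. Hence $\chi(u)$ is odd for some unipotent $u$, and Th.~\ref{main2}(2) applies.
\end{proof}

\begin{Remark}\label{rest}
The condition on $q=2$ in $(\ast)$ was used only in Lemma \ref{borel}. So for $G=\Sp_{2n}(2)$ we still obtain a form that is balanced at every prime. By \eqref{volume}, the square of the Steinitz class of the resulting lattice is trivial. Thus $\rho\oplus\rho$ can be written over $\Z[\zeta_{2e}]$ for every $\rho$.

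If the centre of $\bG$ is disconnected, choose a regular embedding $\bG\subseteq\widetilde\bG$, and let $\tilde e$ be the exponent of $\widetilde G$. When $\widetilde\bG$ satisfies $(\ast)$, Th.~\ref{main1} shows that every representation of $G$ that extends to $\widetilde G$ can be written over $\Z[\zeta_{2\tilde e}]$. Our proof does not cover the proper constituents of a reducible restriction.
\end{Remark}

\end{document}
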